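\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}[1]{\mathbf{P}\left[#1\right]}
\newcommand{\ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sharp asymptotics of the critical value for the contact process with rapid stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berezin and Mytnik, relying on an upper bound of Katori, identified the first correction to the critical value of the contact process on $\Z^d$, $d\geq3$, when the stirring rate is large. We give a short self-contained proof of both halves of their theorem. The lower bound comes from the equations for the survival probabilities of one and two particles. The upper bound comes from the fact that a capacity of the occupied set is a bounded submartingale. Each half is one generator computation at a fixed stirring rate.
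\end{abstract}

\noindent AMS {\em subject classifications}: 60K35, 82C22.

\section{Introduction and the main result}

This paper concerns the contact process with stirring on $\Z^d$. Every site holds at most one particle. A particle dies at rate $1$. At rate $\lambda$ it picks a neighbouring site uniformly and puts a new particle there if that site is vacant. The contents of the two ends of each edge are exchanged at rate $N$. Let $\rho^N_\lambda$ be the probability that the process started from one particle lives forever. The critical value is
\[
\lambda_c(N)=\inf\{\lambda\geq0:\rho^N_\lambda>0\}.
\]

De Masi, Ferrari and Lebowitz \cite{MFL} derived reaction-diffusion equations as limits of rapidly stirred spin systems. Durrett and Neuhauser turned such limits into a tool for locating phase transitions. For the present model their result is the following.

\begin{Theorem}[Durrett, Neuhauser, \cite{DN}]
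As $N\to\infty$, we have $\lambda_c(N)\to1$, and $\rho_\lambda^N\to1-1/\lambda$ for each $\lambda>1$.
\end{Theorem}

The order of magnitude of $\lambda_c(N)-1$ was found by Konno.

\begin{Theorem}[Konno, \cite{Kon}]
For large $N$, the difference $\lambda_c(N)-1$ lies between two positive multiples of $N^{-1/3}$ if $d=1$, of $N^{-1}\log N$ if $d=2$, and of $N^{-1}$ if $d\geq3$.
\end{Theorem}

Let $\{V_n\}_{n\geq0}$ be simple random walk on $\Z^d$ with $V_0=0$, let $G(\cdot,\cdot)$ be its Green's function, and let $\eth_d$ be the set of the $2d$ neighbours of the origin. For $d\geq3$, the bounds of Katori \cite{Kat}, which we quote from \cite{BM}, are
\begin{equation}\label{katori}
\begin{split}
\frac1{2d(2d-1)}&\leq\liminf_{N\to\infty}N(\lambda_c(N)-1)\\
&\leq\limsup_{N\to\infty}N(\lambda_c(N)-1)\leq\frac{G(0,0)-1}{2d}.
\end{split}
\end{equation}
Berezin and Mytnik raised the lower bound to meet the upper one. Our purpose is to prove the resulting theorem directly, using none of the results above.

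\begin{Theorem}[Berezin, Mytnik, \cite{BM}]\label{main}
For $d\geq3$,
\[
\lim_{N\to\infty}N(\lambda_c(N)-1)=\vartheta,
\qquad\text{where}\quad
\vartheta=\frac1{4d^2}\sum_{n=1}^\infty\pr{V_n\in\eth_d}.
\]
\end{Theorem}

As noted in \cite{BM}, $\vartheta$ is the constant on the right of (\ref{katori}).

\begin{Lemma}\label{theta}
$2d\vartheta=\sum_{n\geq1}\pr{V_n=0}=G(0,0)-1$.
\end{Lemma}

\begin{proof}
Sum $\pr{V_{n+1}=0}=\frac1{2d}\pr{V_n\in\eth_d}$ over $n\geq0$. The term $n=0$ vanishes.
\end{proof}

We now compare the proof with earlier ones. The lower bound is obtained in \cite{BM} by following the genealogy of the particles over short time intervals and estimating how many births are blocked by close relatives. Levit and Valesin \cite{LV} gave a second genealogical proof, based on a coupling with a branching process, which also applies when $d=2$. Mytnik and Shlomov \cite{MS} extended the lower bound to other birth kernels. These arguments show that the expected number of particles decays exponentially, which is more than the theorem needs. We work with the survival probability instead, and so need no labels, auxiliary time scale or error terms. Combining its submodularity with its equations at small sets is an idea of Harris \cite{H74}; see also \cite[Chapter III]{Lig}. Applied to an adjacent pair, it gives the lower constant in (\ref{katori}). Our observation is that, applied to all pairs, it gives a linear inequality whose iteration produces the sharp constant.

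For the upper bound, \cite{BM} and \cite{LV} both appeal to \cite{Kat}. As described in \cite{LV}, that paper studies a stirred version of Griffeath's binary contact path process \cite{Gri}. In this method, also used in \cite{HL81,Xue}, the particles carry weights that evolve as a linear system, and second moments are controlled by means of the Green's function. Our quadratic form is modelled on those computations, but we construct no process of weights. We choose the best weights for the current configuration, which defines a capacity. The passage from weighted second moments to capacity is familiar from the work of Lyons \cite{Lyo}, and proving survival by a bounded subharmonic function goes back to Holley and Liggett \cite{HL78}. We have not found the subharmonicity of this capacity (Lemma~\ref{sub}) in the literature.

Section~\ref{sec:2} sets up the process and the notation, and Section~\ref{sec:3} contains the proof of Theorem~\ref{main}.

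\section{Formal definitions}\label{sec:2}

Put $D=2dN$. We identify a configuration with its finite set $A\subset\Z^d$ of occupied sites. Let $\partial A$ be the set of pairs of neighbours $(x,y)$ with $x\in A$ and $y\notin A$. The process $\xi^A_t$ started from $A$ is the Markov chain with generator
\begin{align*}
Lf(A)=\sum_{x\in A}\big[f(A\setminus\{x\})-f(A)\big]
&+\frac{\lambda}{2d}\sum_{(x,y)\in\partial A}\big[f(A\cup\{y\})-f(A)\big]\\
&+\frac{D}{2d}\sum_{(x,y)\in\partial A}\big[f((A\setminus\{x\})\cup\{y\})-f(A)\big].
\end{align*}
We call the three kinds of transition deaths, births and jumps. Their total rate is at most $(1+\lambda+D)|A|$, and $|\xi_t^A|$ is dominated by a Yule process. So the chain does not explode, and $f(\xi^A_t)$ is a submartingale whenever $f$ is bounded and $Lf\geq0$.

As usual \cite{H78}, we run the processes from all initial sets with the same Poisson clocks. At rate $1$ a given site is emptied. At rate $\lambda/(2d)$ a given site, if occupied, makes a given neighbour occupied. At rate $N$ the ends of a given edge exchange contents. Each operation preserves unions, so $\xi_t^A=\bigcup_{x\in A}\xi_t^{\{x\}}$. Let $E_x$ be the event that $\xi_t^{\{x\}}\neq\emptyset$ for all $t$. The probability $\sigma(A)$ of survival from $A$ then satisfies
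\begin{equation}\label{sigma}
\sigma(A)=\mathbf{P}\Big[\bigcup_{x\in A}E_x\Big],\qquad L\sigma=0,
\end{equation}
the second identity by conditioning on the first transition.

Let $Qf(x)=\frac1{2d}\sum_{z\in\eth_d}f(x+z)$ be the transition operator of $V$. Write $\delta_x$ for the indicator of $\{x\}$ and $\ip{v}{w}=\sum_xv(x)w(x)$. For finitely supported $w:\Z^d\to\mathbb{R}$, expanding the squares gives
\begin{equation}\label{edges}
\ip{w}{(I\pm Q)w}=\frac1{2d}\sum_{\text{edges }\{x,y\}}(w(x)\pm w(y))^2.
\end{equation}
For $d\geq3$ the kernel $G=\sum_{n\geq0}Q^n$ is finite and $(I-Q)G=I$. By lattice symmetry, this implies $G(x,y)=G(0,0)-1$ for neighbours $x,y$. Moreover, by (\ref{edges}),
\begin{equation}\label{psd}
\ip{w}{Gw}=\sum_{n\geq0}\ip{Q^nw}{(I+Q)Q^nw}\geq0.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:3}

The theorem follows from a necessary condition and a sufficient condition for survival.

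\begin{Proposition}\label{lower}
Let $d\geq1$ and $N>0$. If $\rho_\lambda^N>0$, then $\lambda>0$ and
\[
D\Big(1-\frac1\lambda\Big)\geq R_N:=\sum_{n=1}^\infty\Big(\frac{D}{1+D}\Big)^n\pr{V_n=0}.
\]
\end{Proposition}

\begin{Proposition}\label{upper}
Let $d\geq3$, $N\geq0$ and $\lambda>0$. Then $\rho_\lambda^N>0$ provided that
\[
D\Big(1-\frac1\lambda\Big)>G(0,0)-\lambda.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=G(0,0)-1>0$, and take $N$ so large that $D>R$. The value $\lambda=D/(D-R)$ exceeds $1$ and has $D(1-1/\lambda)=R$, so Proposition~\ref{upper} applies to it. Together with Proposition~\ref{lower}, this gives
\[
\frac{R_N}{2dN-R_N}\leq\lambda_c(N)-1\leq\frac{R}{2dN-R}.
\]
By monotone convergence, $R_N\uparrow R$ as $N\to\infty$. Hence $N(\lambda_c(N)-1)$ tends to $R/(2d)$, which is $\vartheta$ by Lemma~\ref{theta}.
\end{proof}

It remains to prove the two propositions.

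\begin{proof}[Proof of Proposition \ref{lower}]
Write $\rho=\rho_\lambda^N$, and set $c(x)=\pr{E_0\cap E_x}$ for $x\neq0$. Thus
\[
\sigma(\{x\})=\rho,\qquad \sigma(\{x,y\})=2\rho-c(x-y)\quad(x\neq y).
\]
By symmetry $c$ is constant on $\eth_d$, and we \emph{define} $c(0)$ to be this constant. The equation $L\sigma(\{0\})=0$ reads $\lambda(\rho-c(0))=\rho$. So $\lambda>0$ and, for any neighbours $y,z$,
\begin{equation}\label{one}
\pr{E_y\setminus E_z}=\rho-c(0)=\rho/\lambda.
\end{equation}
Now let $A=\{0,x\}$ with $x\neq0$, and consider the three parts of $L\sigma(A)$.
\begin{itemize}
\item Deaths contribute $2(c(x)-\rho)$.
\item By (\ref{sigma}) and (\ref{one}), a birth along $(z,y)\in\partial A$ raises $\sigma$ by at most $\pr{E_y\setminus E_z}=\rho/\lambda$. The set $\partial A$ has $4d-2$ elements if $x\in\eth_d$, and $4d$ otherwise. So births contribute at most $2\rho(1-Q\delta_0(x))$.
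\item The jumps of either particle replace the difference $x$ by each of its neighbours $y\neq0$ at rate $D/(2d)$, and this changes $\sigma$ by $c(x)-c(y)$. When $x\in\eth_d$ we may include $y=0$, because then $c(x)=c(0)$. So jumps contribute $2D(c(x)-Qc(x))$.
\end{itemize}
Since $L\sigma(A)=0$, we obtain
\[
(1+D)c(x)\geq D\,Qc(x)+\rho\,Q\delta_0(x).
\]
This also holds at $x=0$, where $Qc(0)=c(0)\geq0$ and $Q\delta_0(0)=0$. With $s=D/(1+D)$, it says that $c\geq sQc+(\rho/D)\,sQ\delta_0$ on all of $\Z^d$. Iterating and using $c\geq0$, we get
\[
c(0)\geq\frac\rho D\sum_{n=1}^\infty s^nQ^n\delta_0(0)=\frac{\rho R_N}{D}.
\]
By (\ref{one}), $c(0)=\rho(1-1/\lambda)$, and dividing by $\rho$ finishes the proof.
\end{proof}

From now on assume the hypotheses of Proposition~\ref{upper}. Define two positive constants and a symmetric kernel by
\begin{gather*}
\varepsilon=\lambda+D-\frac D\lambda-G(0,0),\qquad \kappa=\lambda+D+\frac D\lambda,\\
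K(x,y)=\varepsilon+G(x,y)+\kappa\,\delta_x(y).
\end{gather*}
Let $k=K(0,0)$, so that $K(x,y)=k-(1+\kappa)$ for neighbours $x,y$. The constants are chosen so that
\begin{equation}\label{constants}
2(\lambda+D)=k,\qquad \lambda k+2D(1+\kappa)=k\kappa.
\end{equation}
The first identity is immediate, and the second follows on adding $2D\kappa$ to both sides of $\lambda k+2D=2\lambda\kappa$.

For finitely supported $w:\Z^d\to\mathbb{R}$ and finite $A$, put
\[
\Phi(w)=2\ip{w}{1}-\ip{w}{Kw},\qquad
F(A)=\max\{\Phi(w):w=0\text{ off }A\}.
\]
Thus $F(A)$ is the capacity of $A$ for the kernel $K$, with signed weights allowed. With $m=\ip{w}{1}$, inequality (\ref{psd}) gives
\[
\Phi(w)\leq2m-\varepsilon m^2-\kappa\ip{w}{w}\leq1/\varepsilon-\kappa\ip{w}{w}.
\]
So the maximum is attained, and
\begin{equation}\label{Fbounds}
0\leq F\leq1/\varepsilon,\qquad F(\emptyset)=0,\qquad F(\{0\})=1/k.
\end{equation}

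\begin{Lemma}\label{sub}
$LF(A)\geq0$ for every finite $A\subset\Z^d$.
\end{Lemma}

\begin{proof}
Let $w$ attain $F(A)$, and set $u=1-Kw$. For finitely supported $v$,
\[
\Phi(w+v)-F(A)=2\ip{v}{u}-\ip{v}{Kv}.
\]
In particular, maximality forces $u=0$ on $A$.

To bound $F$ from below after a transition, we delete the weight of a particle that dies, copy the parent's weight to a newborn, and let a jumping particle carry its weight with it:
\[
\begin{array}{l|l|l}
\text{transition}& v&\Phi(w+v)-F(A)\\ \hline
\text{death at }x\in A&-w(x)\delta_x&-k\,w(x)^2\\
\text{birth along }(x,y)\in\partial A&w(x)\delta_y&2w(x)u(y)-k\,w(x)^2\\
\text{jump along }(x,y)\in\partial A&w(x)(\delta_y-\delta_x)&2w(x)u(y)-2(1+\kappa)w(x)^2
\end{array}
\]
In each row $w+v$ vanishes off the new set, so the last column is a lower bound for the increment of $F$. Multiplying by the rates, summing, and using (\ref{constants}), we get
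\begin{equation}\label{drift}
\frac{LF(A)}{k}\geq-\ip{w}{w}+\frac1{2d}\sum_{(x,y)\in\partial A}w(x)u(y)
-\frac{\kappa}{2d}\sum_{(x,y)\in\partial A}w(x)^2.
\end{equation}
Since $w=0$ off $A$ and $u=0$ on $A$, the middle term equals $\ip{w}{(Q-I)u}$. The operator $I-Q$ annihilates constants and $(I-Q)G=I$, so
\[
\ip{w}{(Q-I)u}=\ip{w}{(I-Q)Kw}=\ip{w}{w}+\kappa\ip{w}{(I-Q)w}.
\]
Thus (\ref{drift}) becomes
\[
\frac{LF(A)}{k\kappa}\geq\ip{w}{(I-Q)w}-\frac1{2d}\sum_{(x,y)\in\partial A}w(x)^2.
\]
The subtracted term is exactly the part of the sum (\ref{edges}) for $\ip{w}{(I-Q)w}$ that comes from edges joining $A$ to its complement. Hence the right-hand side is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By Lemma~\ref{sub} and (\ref{Fbounds}), $F(\xi_t^{\{0\}})$ is a bounded submartingale, and
\[
\frac1k=F(\{0\})\leq\ex{F(\xi^{\{0\}}_t)}\leq\frac1\varepsilon\,\pr{\xi_t^{\{0\}}\neq\emptyset}.
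\]
Letting $t\to\infty$ gives $\rho_\lambda^N\geq\varepsilon/k>0$.
\end{proof}

\begin{Remark}
The propositions have two further consequences. At $N=0$, Proposition~\ref{upper} gives $\lambda_c(0)\leq G(0,0)$ for the ordinary contact process in $d\geq3$. This is smaller than the bounds $G(0,0)/(2-G(0,0))$ of \cite{Gri} and $2G(0,0)-1$ of \cite{Xue}, written here in our normalization. For $d=2$ we have $\pr{V_{2n}=0}\sim1/(\pi n)$, so $R_N\sim\pi^{-1}\log N$. Proposition~\ref{lower} then recovers the bound $\liminf_{N\to\infty} N(\lambda_c(N)-1)/\log N\geq1/(4\pi)$ of \cite{LV}.
\end{Remark}

\end{document}
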